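\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\dadj}{\mathcal{ADJ}\,}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cc}{\subset\subset}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the weak regularity of the inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a $BV_{\loc}$ homeomorphism of a domain in $\R^3$ which has finite Lebesgue area on almost every coordinate plane. Hencl, Kauranen and Luisto proved that $f^{-1}\in BV_{\loc}$ if the distributional adjugate of $Df$ is a finite measure. We give a short proof which uses only basic properties of the degree and the slicing of $BV$ functions. It also identifies $Df^{-1}$ with the image of the distributional adjugate.
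\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a domain and let $f\colon\Omega\to f(\Omega)\subset\R^n$ be a homeomorphism. We are interested in conditions on $f$ which force the distributional derivative of $f^{-1}$ to be a measure or a locally integrable function.

Following the work of Hencl and Koskela \cite{HK} on planar Sobolev homeomorphisms, it was proved in \cite{HKO} and \cite{CHM}, respectively, that
\begin{align*}
f\in BV_{\loc}(\Omega,\R^2)&\ \Rightarrow\ f^{-1}\in BV_{\loc}(f(\Omega),\R^2)\quad\text{if }n=2,\\
f\in W^{1,n-1}_{\loc}(\Omega,\R^n)&\ \Rightarrow\ f^{-1}\in BV_{\loc}(f(\Omega),\R^n).
\end{align*}
For $n\geq3$ the exponent $n-1$ cannot be lowered, and integrability of the pointwise adjugate of $Df$ is no substitute for it \cite{H}. Hencl, Kauranen and Luisto \cite{HKL} found that for $n=3$ one should look at the distributional adjugate $\dadj Df$ (Definition \ref{d:adj} below). Our aim is a simple proof of their main result, \cite[Theorem 1.1]{HKL}. In the statement, $\M$ denotes finite Radon measures, $A$ is the Lebesgue area, and $f_\#\lambda(B)=\lambda(f^{-1}(B))$ is the image of a measure $\lambda$.

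\begin{thm}\label{t:main}
Let $\Omega\subset\R^3$ be a domain and let $f\in BV_{\loc}(\Omega,\R^3)$ be a homeomorphism. Suppose that $\dadj Df\in\M(\Omega,\R^{3\times3})$ and that
\begin{equation}\label{area}
A(f,\Omega\cap\{x_k=t\})<\infty\quad\text{for a.e.\ $t$ and }k=1,2,3.
\end{equation}
Then $f^{-1}\in BV_{\loc}(f(\Omega),\R^3)$ and
\begin{equation}\label{formula}
D_j(f^{-1})_k=(-1)^{j+k}\sigma\, f_\#(\dadj Df)_{k,j},\qquad j,k=1,2,3,
\end{equation}
where $\sigma=1$ if $f$ preserves orientation and $\sigma=-1$ otherwise. In particular, $f^{-1}\in W^{1,1}_{\loc}(f(\Omega),\R^3)$ if $f_\#(\dadj Df)$ is absolutely continuous with respect to Lebesgue measure.
\end{thm}

Formula \eqref{formula} is not part of the statement in \cite{HKL}. It is due to Hencl, Kauranen and Mal\'y \cite{HKM}, who assume that $f^{-1}$ has bounded variation and refer to \cite{HKL} for the regularity theorem. Here the regularity and the formula are obtained together.

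The proof in \cite{HKL}, which is the only one we know of, bounds the Hausdorff measure of the image of almost every plane. It combines a covering by thin boxes with Gustin's boxing inequality \cite{G} and with two deep theorems of Cesari \cite{C}. These are the estimate of the Lebesgue area by the variations of the three projections, and the equality of the variations $U$ and $V$ of a planar mapping. It also needs a planar degree formula, which is derived from the convergence of mollifications on circles and compactness in $BV$.

We use none of these results and we estimate no Hausdorff measure. As in \cite{DS} and \cite{HKL}, we work with the level sets of $f^{-1}$, say $E=f(\Omega\cap\{x_3>t\})$. We take from \eqref{area} only the qualitative information that $E$ has locally finite perimeter (Lemma \ref{l:perimeter}). Once $D_3\chi_E$ is known to be a measure, it can be computed exactly. With $u=(f_1,f_2)(\cdot,t)$, one application of Stokes' theorem in a box gives
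$$
D_3\chi_E\bigl(f(Q\times\{t\})\bigr)=\sigma\int_{\R^2}\deg(u,Q,z)\,dz
$$
for almost every square $Q$ (Lemma \ref{l:key}). This is the main new step. Averaging over translates of $Q$ turns the integral of the degree into the distributional Jacobian of $u$ (Proposition \ref{p:planar}), and integration in $t$ gives \eqref{formula}.

The same computation recovers the necessity of the condition on the adjugate, proved in \cite[Theorem 1.2]{HKL}.

\begin{thm}\label{t:reverse}
Let $\Omega\subset\R^3$ be a domain and let $f\in BV_{\loc}(\Omega,\R^3)$ be a homeomorphism with $f^{-1}\in BV(f(\Omega),\R^3)$. Then $\dadj Df\in\M(\Omega,\R^{3\times3})$ and \eqref{formula} holds.
\end{thm}

It is also shown in \cite[Theorem 1.2]{HKL} that \eqref{area} is necessary. We do not reprove this, nor do we settle the conjecture of \cite{HKM} that \eqref{area} can be omitted from Theorem \ref{t:main}.

We close the introduction with the definitions, in the conventions of \cite{HKL}.

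\begin{defn}\label{d:jac}
Let $G\subset\R^2$ be open and let $u\in BV_{\loc}(G,\R^2)$ be continuous. The \emph{distributional Jacobian} of $u$ is
\begin{equation}\label{jac}
\J_u(\psi)=-\int_G u_1\,\partial_1\psi\,dD_2u_2+\int_G u_1\,\partial_2\psi\,dD_1u_2,
\qquad\psi\in C_0^\infty(G).
\end{equation}
\end{defn}

\begin{defn}\label{d:adj}
Let $f\in BV_{\loc}(\Omega,\R^3)$ be continuous. Denote by $f^t_k$ the restriction of $f$ to $\Omega\cap\{x_k=t\}$, viewed as a function of the other two variables in their natural order. Deleting its $j$-th component gives a planar mapping $f^t_{k,j}$, which is in $BV_{\loc}$ for a.e.\ $t$. We write $\dadj Df\in\M(\Omega,\R^{3\times3})$ if, for all $k$ and $j$, the distribution $\J_{f^t_{k,j}}$ is a measure for a.e.\ $t$ and
$$
(\dadj Df)_{k,j}(B)=\int_\R\J_{f^t_{k,j}}(B\cap\{x_k=t\})\,dt,\qquad B\subset\Omega\text{ Borel},
$$
defines a finite Radon measure.
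\end{defn}

\section{Preliminaries}

A \emph{square} is an open square in $\R^2$ with sides parallel to the axes, and its boundary is oriented counterclockwise. The Lebesgue measure of $B\subset\R^n$ is $|B|$. Radon measures are signed and locally finite, and functions in $C_0$ or $C_0^\infty$ have compact support.

\subsection{Topological degree}
Let $U\subset\R^n$ be bounded and open and let $F\colon\overline U\to\R^n$ be continuous. We need the following standard facts, see \cite{FG} and \cite{RR}.
\begin{itemize}
\item[(D1)] The function $\deg(F,U,\cdot)$ is locally constant on $\R^n\setminus F(\partial U)$ and vanishes outside $F(\overline U)$. If $\tilde F$ is continuous and $\|\tilde F-F\|_\infty<\dist(y,F(\partial U))$, then $\deg(\tilde F,U,y)=\deg(F,U,y)$.
\item[(D2)] If $F$ is smooth and $\psi\in C_0(\R^n\setminus F(\partial U))$, then
$$
\int_U\psi(F)\,J_F\,dx=\int_{\R^n}\psi(y)\deg(F,U,y)\,dy.
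$$
\item[(D3)] If $f$ is a homeomorphism of a domain $\Omega$ into $\R^n$, then $f$ is open, and there is $\sigma\in\{-1,1\}$ such that $\deg(f,U,y)=\sigma\chi_{f(U)}(y)$ for all open $U\cc\Omega$ and all $y\notin f(\partial U)$.
\item[(D4)] If $U$ is a square, then $\deg(F,U,z)$ is the winding number of the curve $F|_{\partial U}$ around $z$.
\end{itemize}

\subsection{Lebesgue area}
Let $Q$ be a square. The elementary area of a continuous piecewise affine mapping $\overline Q\to\R^3$ is the sum of the areas of the images of the triangles on which it is affine. For a continuous $h\colon\overline Q\to\R^3$, the condition $A(h,\overline Q)<\infty$ means by definition that $h$ is a uniform limit of piecewise affine mappings with bounded elementary areas. Lebesgue area does not increase under restriction. Hence \eqref{area} gives this condition on each closed square in almost every section of $\Omega$, and this is all that we use.

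\subsection{Slicing of $BV$ functions}\label{s:slicing}
Let $G\subset\R^n$ be open and $v\in BV_{\loc}(G)$. For almost every line $\ell$ parallel to the $x_i$-axis the restriction $v_\ell$ is in $BV_{\loc}(G\cap\ell)$, and
\begin{equation}\label{slicing}
D_iv=\int Dv_\ell\,d\ell,\qquad |D_iv|=\int|Dv_\ell|\,d\ell,
\end{equation}
where $d\ell$ is the $(n-1)$-dimensional Lebesgue measure on the set of these lines; see \cite[Section 3.11]{AFP}. If $v$ is continuous, then integration against $Dv_\ell$ is the ordinary Stieltjes integral. For $n=3$ the second identity shows that
\begin{equation}\label{null}
|D_3v|\bigl(G\cap(Z\times\R)\bigr)=0\quad\text{if $Z\subset\R^2$ is Borel and }|Z|=0.
\end{equation}

\subsection{Integration against the adjugate}
Suppose that $\dadj Df\in\M(\Omega,\R^{3\times3})$. Put $\lambda=(\dadj Df)_{k,j}$ and regard $\lambda_t=\J_{f^t_{k,j}}$ as a measure on $\Omega$ carried by $\{x_k=t\}$. Then
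\begin{equation}\label{fubini}
\int_\Omega\phi\,d\lambda=\int_\R\int_\Omega\phi\,d\lambda_t\,dt,\qquad\phi\in C_0(\Omega).
\end{equation}
Indeed, splitting a Borel set $B\cc\Omega$ in the variable $x_k=t$ according to the sign of $\lambda_t(B)$ gives $\int|\lambda_t(B)|\,dt\leq|\lambda|(B)$. Sum this over the half-open dyadic cubes $B\cc\Omega$ of side $2^{-m}$. The sums $\sum_B|\lambda_t(B)|$ increase to $|\lambda_t|(\Omega)$ as $m\to\infty$, so $\int|\lambda_t|(\Omega)\,dt\leq|\lambda|(\Omega)<\infty$. Therefore \eqref{fubini}, which holds for simple functions by definition, passes to their uniform limits.

\section{Properties of the image of a half-space}\label{s:half}

In this section $f$ is any homeomorphism of a domain $\Omega\subset\R^3$ into $\R^3$, and $t\in\R$ is fixed. Let $p(y)=(y_1,y_2)$ and put
\begin{gather*}
G=\{x\in\R^2:(x,t)\in\Omega\},\qquad E=E_t=f(\Omega\cap\{x_3>t\}),\\
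h=f(\cdot,t)=f^t_3,\qquad u=p\circ h=f^t_{3,3}.
\end{gather*}
The function $\chi_E$ is locally constant on the open set $f(\Omega)\setminus h(G)$.

Given a square $Q\cc G$, we choose a small $\delta>0$ and consider the boxes
$$
W=Q\times(t-\delta,t+\delta)\cc\Omega,\qquad U=Q\times(t,t+\delta).
$$
The boundary of $U$ consists of the bottom $\overline Q\times\{t\}$ and the union $S\subset\partial W$ of the other five closed faces. Thus $f(\partial U)=h(\overline Q)\cup f(S)$ and, since $f$ is injective,
\begin{equation}\label{boxes}
f(W)\cap E=f(U),\quad f(W)\cap h(G)=h(Q),\quad f(W)\cap f(S)=\emptyset.
\end{equation}

The first lemma follows the idea of Caccioppoli and De Giorgi that limits of polyhedra with bounded surface area have finite perimeter. Comparisons of perimeter with Lebesgue area are classical, see \cite{Fl}.

\begin{lemma}\label{l:perimeter}
Suppose that $|h(G)|=0$ and that $A(h,\overline Q)<\infty$ for every square $Q\cc G$. Then $\chi_E\in BV_{\loc}(f(\Omega))$.
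\end{lemma}

\begin{proof}
The open sets $f(W)$ cover $h(G)$, so it suffices to fix $Q$ and prove that $\chi_E\in BV(f(W))$. Take piecewise affine mappings $h^m\to h$, uniformly on $\overline Q$, with elementary areas at most $M$. Define
\begin{gather*}
F^m(x,s)=f(x,s)+h^m(x)-h(x),\qquad(x,s)\in\overline U,\\
E^m=\{y\notin F^m(\partial U):\ \deg(F^m,U,y)\neq0\}.
\end{gather*}
By (D1), $E^m$ is a bounded open set with $\partial E^m\subset h^m(\overline Q)\cup F^m(S)$. Since $F^m\to f$ uniformly, (D1), (D3) and \eqref{boxes} show that $\chi_{E^m}\to\chi_E$ at every point of $f(W)\setminus h(Q)$, and hence a.e.\ in $f(W)$.

Let $\varphi\in C_0^\infty(f(W))$ and $j\in\{1,2,3\}$. For large $m$ we have $\varphi=0$ on $F^m(S)$. If $\ell$ is a line parallel to the $y_j$-axis, integration over the component intervals of $E^m\cap\ell$ then gives
$$
\Bigl|\int_{E^m\cap\ell}\partial_j\varphi\Bigr|\leq2\|\varphi\|_\infty\,\#\bigl(\ell\cap h^m(\overline Q)\bigr).
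$$
The set $h^m(\overline Q)$ is a finite union of possibly degenerate triangles of total area at most $M$, and almost every $\ell$ meets each of them at most once. Integrating over $\ell$ and letting $m\to\infty$ we obtain
$$
\Bigl|\int_E\partial_j\varphi\,dy\Bigr|=\lim_{m\to\infty}\Bigl|\int_{E^m}\partial_j\varphi\,dy\Bigr|\leq2M\|\varphi\|_\infty.
$$
By the Riesz representation theorem, $D_j\chi_E$ is a finite measure on $f(W)$.
\end{proof}

The size of $M$ plays no further role, because we now compute $D_3\chi_E$. As in \cite{HKM} and \cite{DMSS}, we test the degree with functions vanishing near the image of the boundary. The point is to choose a test function $\varphi$ which does not depend on $y_3$ near the surface $h(\overline Q)$. Then $\partial_3\varphi$ vanishes there, and $f$ may be replaced by any smooth mapping uniformly close to it.

\begin{lemma}\label{l:key}
Suppose that $\chi_E\in BV_{\loc}(f(\Omega))$. Let $Q\cc G$ be a square with $|u(\partial Q)|=0$. Then $\deg(u,Q,\cdot)$ is integrable and
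$$
D_3\chi_E(h(Q))=\sigma\int_{\R^2}\deg(u,Q,z)\,dz.
$$
\end{lemma}

\begin{proof}
Put $Z=u(\partial Q)$ and let $\psi\in C_0^\infty(\R^2\setminus Z)$. The compact set $K=h(\overline Q)\cap p^{-1}(\supp\psi)$ does not meet $h(\partial Q)$, so it lies in $f(W)$. Choose $\eta\in C_0^\infty(f(W))$ equal to $1$ near $K$, and put $\varphi=\eta\cdot(\psi\circ p)$. Then
\begin{equation}\label{near}
\varphi=\psi\circ p\ \text{ near }h(\overline Q),\qquad\varphi=0\ \text{ near }f(S).
\end{equation}
In particular, $\supp\partial_3\varphi$ does not meet $f(\partial U)$.

Let $F\colon\R^3\to\R^3$ be smooth and put $w=p\circ F(\cdot,t)$. If $F$ is sufficiently close to $f$ uniformly on $\overline U$, then (D1), (D3) and \eqref{near} give
\begin{itemize}
\item[(i)] $\deg(F,U,\cdot)$ is defined and equals $\sigma\chi_{f(U)}$ on $\supp\partial_3\varphi$;
\item[(ii)] $\varphi\circ F=\psi\circ w$ on the bottom of $U$, and $\varphi\circ F=0$ on $S$;
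\item[(iii)] $\deg(w,Q,\cdot)$ is defined and equals $\deg(u,Q,\cdot)$ on $\supp\psi$.
\end{itemize}
The measure $D_3\chi_E$ is carried by $h(G)$. Hence
\begin{align*}
\sigma\int_{h(Q)}\psi\circ p\;dD_3\chi_E
&=-\sigma\int_{f(U)}\partial_3\varphi\,dy&&\text{by \eqref{boxes}, \eqref{near}}\\
&=-\int_U(\partial_3\varphi)(F)\,J_F\,dx&&\text{by (i), (D2)}\\
&=-\int_U d\bigl(\varphi(F)\,dF_1\wedge dF_2\bigr)\\
&=\int_Q\psi(w)\,J_w\,dx&&\text{by Stokes, (ii)}\\
&=\int_{\R^2}\psi(z)\deg(u,Q,z)\,dz&&\text{by (D2), (iii)}.
\end{align*}
The sign changes in the fourth line because the outer normal on the bottom of $U$ is $-e_3$.

Thus the finite measure $\mu(B)=D_3\chi_E(h(Q)\cap p^{-1}(B))$ on $\R^2$ has density $\sigma\deg(u,Q,\cdot)$ on the open set $\R^2\setminus Z$. This density is therefore integrable. Since $|Z|=0$, we have $\mu(Z)=0$ by \eqref{null}, and the claim follows by evaluating $\mu(\R^2)$.
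\end{proof}

\section{Degree and the distributional Jacobian in the plane}

In this section we show that the integrals of the degree determine the distributional Jacobian.

\begin{prop}\label{p:planar}
Let $G\subset\R^2$ be open, let $u\in BV_{\loc}(G,\R^2)$ be continuous, and let $\nu$ be a Radon measure on $G$. Suppose that
$$
\nu(Q)=\int_{\R^2}\deg(u,Q,z)\,dz
$$
for every square $Q\cc G$ with $|u(\partial Q)|=0$. Then $\J_u=\nu$.
\end{prop}

This is a variant of the degree formula of \cite[Theorem 4.1]{HKL} and \cite[Section 3]{HKM}, and we prove it directly. Stieltjes integrals and Green's theorem were used for the same purpose in \cite{DMSS} when $u$ is a homeomorphism. Averaging over translates appears in \cite[Section 6]{HKL}, which builds on ideas of M\"uller and De Lellis. We begin with a classical case of Green's formula; see \cite{CV} for a general version.

\begin{lemma}\label{l:green}
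Let $Q$ be a square and let $u\colon\overline Q\to\R^2$ be continuous, with bounded variation along $\partial Q$. Then $|u(\partial Q)|=0$ and
$$
\int_{\R^2}\deg(u,Q,z)\,dz=\int_{\partial Q}u_1\,du_2.
$$
\end{lemma}

\begin{proof}
A curve of finite length has zero planar measure. Identify $\R^2$ with $\mathbb C$, keeping $dz$ for Lebesgue measure, and let $B\supset u(\overline Q)$ be a disk centered at $0$. The mean value of $(\zeta-z)^{-1}$ over the circle $|z|=\rho$ is $1/\zeta$ if $\rho<|\zeta|$ and $0$ if $\rho>|\zeta|$. Hence $\int_B(\zeta-z)^{-1}dz=\pi\overline\zeta$ for $\zeta\in B$. Since $\int_B|\zeta-z|^{-1}dz$ is bounded in $\zeta$, we may use (D4) and Fubini's theorem to get
$$
\int_{\R^2}\deg(u,Q,z)\,dz=\int_B\frac1{2\pi i}\int_{\partial Q}\frac{du}{u-z}\,dz=\frac1{2i}\int_{\partial Q}\overline u\,du.
$$
Integration by parts along the closed curve gives $\int u_1\,du_1=\int u_2\,du_2=0$ and $\int u_2\,du_1=-\int u_1\,du_2$. So the right hand side equals $\int_{\partial Q}u_1\,du_2$.
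\end{proof}

\begin{proof}[Proof of Proposition \ref{p:planar}]
Let $\psi\in C_0^\infty(G)$ and let $r>0$ be so small that $\supp\psi+[0,r]^2\subset G$. Put $Q_c=c+(0,r)^2$ and
$$
\psi_r(x)=\int_{\R^2}\psi(c)\chi_{Q_c}(x)\,dc=\int_{x_1-r}^{x_1}\int_{x_2-r}^{x_2}\psi(c)\,dc_2\,dc_1.
$$
Then $\psi_r\in C_0^\infty(G)$ and
$$
-\partial_1\psi_r(x)=\int_{x_2-r}^{x_2}\bigl(\psi(x_1-r,c_2)-\psi(x_1,c_2)\bigr)\,dc_2.
$$
Let $V(c)$ and $H(c)$ be the Stieltjes integrals of $u_1\,du_2$ along the segments from $c$ to $c+re_2$ and from $c$ to $c+re_1$, respectively. By \eqref{slicing} and Fubini's theorem,
\begin{align*}
-\int_Gu_1\,\partial_1\psi_r\,dD_2u_2&=\int\bigl(\psi(c-re_1)-\psi(c)\bigr)V(c)\,dc\\
&=\int\psi(c)\bigl(V(c+re_1)-V(c)\bigr)\,dc.
\end{align*}
The integrals converge absolutely, as $|Du_2|$ is finite on $\supp\psi+[0,r]^2$. In the same way,
$$
\int_Gu_1\,\partial_2\psi_r\,dD_1u_2=\int\psi(c)\bigl(H(c)-H(c+re_2)\bigr)\,dc.
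$$
The four terms $V(c+re_1)$, $-V(c)$, $H(c)$ and $-H(c+re_2)$ are the integrals over the four oriented sides of $Q_c$. For a.e.\ $c\in\supp\psi$ the mapping $u$ has bounded variation along $\partial Q_c$, by Section \ref{s:slicing}. Therefore \eqref{jac}, Lemma \ref{l:green} and the assumption on $\nu$ give
$$
\J_u(\psi_r)=\int\psi(c)\int_{\partial Q_c}u_1\,du_2\,dc=\int\psi(c)\,\nu(Q_c)\,dc=\int_G\psi_r\,d\nu.
$$
As $r\to0$, the functions $r^{-2}\psi_r$ converge to $\psi$ in $C^1$, with supports in a fixed compact subset of $G$. Hence $\J_u(\psi)=\int_G\psi\,d\nu$.
\end{proof}

\section{Proof of main Theorem \ref{t:main}}\label{s:proof}

We keep the notation of Section \ref{s:half} and first combine the previous results on a single plane.

\begin{prop}\label{p:slice}
Suppose that $u\in BV_{\loc}(G,\R^2)$ and $\chi_E\in BV_{\loc}(f(\Omega))$. Then $\J_u$ is a Radon measure and $D_3\chi_E=\sigma\,h_\#\J_u$.
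\end{prop}

\begin{proof}
The mapping $h$ is a homeomorphism of $G$ onto the set $h(G)$, which carries $D_3\chi_E$. Hence $\nu(B)=\sigma D_3\chi_E(h(B))$ defines a Radon measure on $G$ with $D_3\chi_E=\sigma\,h_\#\nu$. By Lemma \ref{l:key} it satisfies the assumption of Proposition \ref{p:planar}, and so $\nu=\J_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We prove \eqref{formula} in the sense of distributions. It is enough to consider $j=k=3$. Indeed, moving $x_k$ and $y_j$ to the last place, without changing the order of the other coordinates, turns $f^t_{k,j}$ into $f^t_{3,3}$ and multiplies $\sigma$ by $(-1)^{j+k}$.

The Borel sets $f(\Omega\cap\{x_3=t\})$ are pairwise disjoint, so all but countably many of them have measure zero. By \eqref{area} and Lemma \ref{l:perimeter}, $\chi_{E_t}\in BV_{\loc}(f(\Omega))$ for a.e.\ $t$. With $\lambda$ and $\lambda_t$ as in \eqref{fubini}, Proposition \ref{p:slice} now gives
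\begin{equation}\label{level}
D_3\chi_{E_t}=\sigma f_\#\lambda_t\quad\text{for a.e.\ }t.
\end{equation}

Let $\varphi\in C_0^\infty(f(\Omega))$ and choose $a,b$ with $a<(f^{-1})_3<b$ on $\supp\varphi$. On this set $(f^{-1})_3=a+\int_a^b\chi_{E_t}\,dt$. Moreover, $\varphi\circ f$ vanishes unless $a<x_3<b$. By Fubini's theorem, \eqref{level} and \eqref{fubini},
\begin{align*}
-\int_{f(\Omega)}(f^{-1})_3\,\partial_3\varphi\,dy
&=-\int_a^b\int_{E_t}\partial_3\varphi\,dy\,dt\\
&=\sigma\int_a^b\int_\Omega\varphi\circ f\,d\lambda_t\,dt
=\sigma\int_\Omega\varphi\circ f\,d\lambda.
\end{align*}
This is \eqref{formula}. So all partial derivatives of the continuous mapping $f^{-1}$ are finite measures, and $f^{-1}\in BV_{\loc}$. If $f_\#(\dadj Df)$ is absolutely continuous, then they are integrable functions and $f^{-1}\in W^{1,1}_{\loc}$.
\end{proof}

\section{Reverse implication}

Assumption \eqref{area} served only to show that almost every $E_t$ has locally finite perimeter. When $f^{-1}\in BV$, this comes instead from the coarea formula \cite[Theorem 3.40]{AFP}. It states that if $v\in BV(\Omega')$ on an open set $\Omega'$, then $\{v>t\}$ has finite perimeter in $\Omega'$ for a.e.\ $t$, and $Dv(B)=\int_\R D\chi_{\{v>t\}}(B)\,dt$ for every Borel set $B\subset\Omega'$.

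\begin{proof}[Proof of Theorem \ref{t:reverse}]
As in Section \ref{s:proof}, we may take $j=k=3$. Apply the coarea formula to $v=(f^{-1})_3$, for which $\{v>t\}=E_t$. By Proposition \ref{p:slice}, $\J_{f^t_{3,3}}$ is a finite measure for a.e.\ $t$, and for every Borel set $B\subset\Omega$
$$
\int_\R\J_{f^t_{3,3}}(B\cap\{x_3=t\})\,dt=\sigma\int_\R D_3\chi_{E_t}(f(B))\,dt=\sigma D_3v(f(B)).
$$
The right hand side is a finite measure in $B$, which proves both assertions.
\end{proof}

\end{document}
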